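\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tg}{tang}

\title[A determinant bound for automorphism groups of foliations]
{A determinant bound for automorphism groups of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a foliation of degree $d\geq 3$ on the projective plane and $G$
a group of automorphisms of $\F$ that preserves a triangle with no
$\F$--invariant side. We prove that $|G|\leq 3(d^2+d+1)$ by computing one
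$3\times 3$ determinant. This gives an elementary proof of the optimal bound
of Corr\^ea and Muniz, in which neither the finiteness of the group nor any
condition on the singularities is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A compact Riemann surface of genus $g\geq 2$ has at most $84(g-1)$
automorphisms. This theorem of Hurwitz, from the end of the nineteenth
century, has served as the model for many later estimates. A hundred years
afterwards, Xiao \cite{X} showed that $42^2K^2$ bounds the order of the
automorphism group of a minimal surface of general type.

For foliated surfaces of general type, finiteness was established in 2002 by
Pereira and S\'anchez \cite{PS}. In 2014, Corr\^ea and Fassarella \cite{CF}
gave an explicit estimate when the canonical bundle of the foliation is ample
and the group is finite, and polynomial estimates were then found by Corr\^ea
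and Muniz \cite{CM}; see Xu \cite{Xu} for recent progress. The optimal bound
in their work, \cite[Theorem 4.9]{CM}, concerns a foliation $\F$ of degree
$d\geq 3$ on $\PP^2$ whose automorphism group is finite and preserves the
union of three lines in general position. It says that
\begin{equation}\label{main}
|\aut(\F)|\leq 3(d^2+d+1),
\end{equation}
provided that these lines are not $\F$--invariant and that the singularities
lying on them are reduced. The proof combines local normal forms and index
formulae with the lists of finite subgroups of $\mathrm{PGL}(3,\C)$ due to
Blichfeldt and to Dolgachev and Iskovskikh.

In 2021, Muniz and Rosas \cite{MR} classified the plane foliations whose
automorphism group is finite of order at least $3(d^2+d+1)$. Their results
yield (\ref{main}), and its case of equality, with no condition on the
singularities, and theirs is the work closest to ours. They describe the
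diagonal automorphisms by binomial equations read from the monomials of a
$1$-form. They count the solutions with a B\'ezout inequality for several
polynomials, distinguishing cases according to the degrees and common factors
of the monomials \cite[Section 5]{MR}. The groups that induce all six
permutations of the lines are then treated by a separate argument
\cite[Proposition 4.5 and Section 6]{MR}.

Our purpose is to give a short proof of (\ref{main}). We also start from the
monomials of the $1$-form, as in \cite[Lemma 5.1]{MR}, but we keep only three
of them, one for each side of the triangle. Their exponents form a matrix
with determinant $abc+a'b'c'$, where $a,a',b,b',c,c'$ are positive integers
and $a+a'=b+b'=c+c'=d+2$. This one expression gives the finiteness of the
group, the bound for its diagonal part, and the better bound needed when all
six permutations occur. The tools are familiar from the study of
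hypersurfaces: a few well chosen monomials control the diagonal automorphisms
in \cite{GL,Z}, and the determinant of the exponents counts the diagonal
symmetries of an invertible polynomial, see \cite[Section 1]{EG}. What we add
is the choice of the three monomials and the resulting proof.

The text is arranged in the following way. Section 2 fixes the notation and
contains two elementary lemmas. In Section 3 we prove (\ref{main}) and discuss
its sharpness. Section 4 is an independent complement, where a comparison of
monomials also shortens the proof of the bound of \cite{CM} for non-ruled
surfaces. The estimates of \cite{CM} for ruled surfaces and for regular
foliations are not considered here.

\section{Holomorphic Foliations on the Projective Plane}

A foliation $\F$ of degree $d$ on $\PP^2$ is defined by a $1$-form
\[
\omega=A\,\di X+B\,\di Y+C\,\di Z,\qquad XA+YB+ZC=0,
\]
where $A$, $B$ and $C$ are homogeneous polynomials of degree $d+1$ without a
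common factor. The form is unique up to a constant, so a matrix $g$ induces
an element of $\aut(\F)$ if and only if $g^*\omega\in\C^*\omega$. The line
$\{Z=0\}$ is $\F$--invariant if and only if $Z$ divides both $A$ and $B$.

\subsection{Monomials of Foliations}
Put $n=d+2$. Let $S$ be the set of triples $m=(i,j,k)$ such that $X^iY^jZ^k$
occurs in at least one of $XA$, $YB$, $ZC$. Then $i+j+k=n$ and
\begin{equation}\label{log}
\omega=\sum_{m=(i,j,k)\in S}X^iY^jZ^k
\left(\alpha_m\frac{\di X}{X}+\beta_m\frac{\di Y}{Y}
+\gamma_m\frac{\di Z}{Z}\right),
\end{equation}
with constants $(\alpha_m,\beta_m,\gamma_m)\neq(0,0,0)$.

\begin{lemma}\label{side}
If $\{Z=0\}$ is not $\F$--invariant, then $S$ contains a triple $(a,a',0)$
with $a,a'\geq 1$. The analogous statements hold for $\{X=0\}$ and $\{Y=0\}$.
\end{lemma}

\begin{proof}
The polynomial $XA(X,Y,0)=-YB(X,Y,0)$ is divisible by $XY$, and it is not
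zero because the line is not invariant. Take any of its monomials.
\end{proof}

\subsection{Automorphisms Preserving a Triangle}
Let $G$ be the group of all automorphisms of $\F$ that preserve $\{XYZ=0\}$.
Its action on the three sides gives an exact sequence
\[
1\longrightarrow H\longrightarrow G\longrightarrow P\longrightarrow 1,
\]
where $P$ is a subgroup of the symmetric group $\mathcal{S}_3$ and $H$
consists of the diagonal automorphisms of $\F$.

A diagonal matrix $t=(t_1,t_2,t_3)\in(\C^*)^3$ multiplies the term of index
$m$ in (\ref{log}) by $t^m=t_1^it_2^jt_3^k$, hence it does not change the set
of exponents. Every element of $G$ is represented by the product of a diagonal
matrix and a permutation matrix. Therefore $S$ is stable under $P$, acting by
permutation of the three entries.

\begin{lemma}\label{det}
Let $M$ be a $3\times 3$ matrix whose rows $m_1,m_2,m_3$ belong to $S$. If
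$\det M\neq 0$, then $H$ is finite and $n|H|$ divides $\det M$. If moreover
$S=\{m_1,m_2,m_3\}$, then $n|H|=|\det M|$.
\end{lemma}

\begin{proof}
A scalar matrix $s$ multiplies $\omega$ by $s^n$. Hence each element of $H$
has exactly $n$ representatives in the group
\[
\widetilde H=\{t\in(\C^*)^3\mid t^*\omega=\omega\}
=\{t\in(\C^*)^3\mid t^m=1\text{ for all }m\in S\}.
\]
This group is contained in the kernel of
\[
\varphi_M\colon(\C^*)^3\longrightarrow(\C^*)^3,\qquad
t\longmapsto(t^{m_1},t^{m_2},t^{m_3}),
\]
and is equal to it when $S=\{m_1,m_2,m_3\}$. Finally, $\varphi_M$ is
surjective with kernel of order $|\det M|$. Indeed, this is clear for a
diagonal matrix, and $M$ can be made diagonal by invertible integer row and
column operations, which compose $\varphi_M$ with automorphisms of $(\C^*)^3$.
\end{proof}

\section{Bounds for Foliations on the Projective Plane}

The theorem of Corr\^ea and Muniz follows from the next statement, applied
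when $G$ is the whole of $\aut(\F)$.

\begin{theorem}\label{thm}
Let $\F$ be a foliation of degree $d\geq 3$ on $\PP^2$ and let $L_1$, $L_2$,
$L_3$ be lines in general position, none of them $\F$--invariant. Then the
group $G$ of automorphisms of $\F$ that preserve $L_1\cup L_2\cup L_3$ is
finite and
\[
|G|\leq 3(d^2+d+1).
\]
\end{theorem}

\begin{proof}
Choose coordinates in which the union of the lines is $\{XYZ=0\}$. By Lemma
\ref{side}, there is a matrix
\[
M=\begin{pmatrix} a&a'&0\\ 0&b&b'\\ c'&0&c\end{pmatrix},
\qquad a+a'=b+b'=c+c'=n,
\]
with rows in $S$, where the six letters are positive integers. Its
determinant $abc+a'b'c'$ is positive. By Lemma \ref{det}, $H$ is finite and
\begin{equation}\label{key}
n|H|\leq abc+a'b'c'.
\end{equation}

First case: $|P|\leq 3$.\\
Since $aa'\geq n-1$, we have
\[
a^3+a'^3=n(n^2-3aa')\leq n(n^2-3n+3)=n(d^2+d+1),
\]
and likewise for $b$ and $c$. The inequality between the arithmetic and
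geometric means gives
\begin{equation}\label{amgm}
n|H|\leq\frac{a^3+b^3+c^3}{3}+\frac{a'^3+b'^3+c'^3}{3}\leq n(d^2+d+1).
\end{equation}
Hence $|G|\leq 3|H|\leq 3(d^2+d+1)$.

Second case: $P=\mathcal{S}_3$.\\
The set $S$ is stable under all permutations, so we may take $(0,a',a)$ as
the second row of $M$. Then (\ref{key}) becomes $n|H|\leq aa'(c+c')=naa'$.
Hence
\[
|G|=6|H|\leq 6aa'\leq\frac32(d+2)^2<3(d^2+d+1),
\]
where the last inequality amounts to $d^2-2d-2>0$, which holds for $d\geq 3$.
\end{proof}

The bound is attained, as observed in \cite{CM}, and it fails in degree two,
as observed in \cite{MR}. Both facts can be read from Lemma \ref{det}.

\begin{example}
The Jouanolou foliation $\mathcal{J}_d$, $d\geq 3$, is given by
\[
Y^d(X\di Y-Y\di X)+Z^d(Y\di Z-Z\di Y)+X^d(Z\di X-X\di Z).
\]
No coordinate line is invariant, and $S$ consists of
\begin{equation}\label{jou}
m_1=(1,d+1,0),\qquad m_2=(0,1,d+1),\qquad m_3=(d+1,0,1).
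\end{equation}
Thus $n|H|=1+(d+1)^3$, that is, $|H|=d^2+d+1$. The form is invariant under
cyclic permutations of the coordinates, so $|G|=3(d^2+d+1)$. By \cite{J}, this
group is the whole of $\aut(\mathcal{J}_d)$.
\end{example}

\begin{example}
Consider the foliation of degree two given by
\[
XY(X\di Y-Y\di X)+YZ(Y\di Z-Z\di Y)+ZX(Z\di X-X\di Z).
\]
No coordinate line is invariant, $S=\{(2,2,0),(0,2,2),(2,0,2)\}$ and
$P=\mathcal{S}_3$. Hence $|H|=4$ and $|G|=24>21$.
\end{example}

The same matrix also settles the case of equality; compare
\cite[Proposition 4.4]{MR}.

\begin{proposition}
If equality holds in Theorem \ref{thm}, then $\F$ is projectively equivalent
to $\mathcal{J}_d$.
\end{proposition}

\begin{proof}
We must be in the first case, with equalities throughout (\ref{key}) and
(\ref{amgm}). Then $n|H|=\det M$ and $a=b=c\in\{1,d+1\}$. After exchanging $X$
and $Y$ if necessary, we may assume that the rows of $M$ are the triples
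(\ref{jou}). Let $m\in S$. By Lemma \ref{det}, $\det M$ divides the
determinant of any three elements of $S$, so Cramer's rule gives integers
$p,q,r$ such that
\[
m=pm_1+qm_2+rm_3=\bigl(p+(d+1)r,\ q+(d+1)p,\ r+(d+1)q\bigr).
\]
Adding the entries, we get $p+q+r=1$. The entries are nonnegative, so $p<0$
would force $r\geq 1$ and $q>-p$, whence $p+q+r>1$. Thus $p\geq 0$, and by
cyclic symmetry $q,r\geq 0$. It follows that $S=\{m_1,m_2,m_3\}$. Since
$XA+YB+ZC=0$, this means that
\[
\omega=u_1Y^d(X\di Y-Y\di X)+u_2Z^d(Y\di Z-Z\di Y)+u_3X^d(Z\di X-X\di Z)
\]
with $u_i\in\C^*$. As $\varphi_M$ is surjective, a diagonal change of
coordinates makes $u_1=u_2=u_3=1$.
\end{proof}

\section{Bounds for Foliations on Non-ruled Surfaces}

We end with \cite[Theorem 6.6]{CM}. The choice of the linear system and of two
curves in it is that of Corr\^ea and Muniz. Their local analysis is replaced,
once more, by taking one monomial for each curve.

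Let $\F$ be a foliation with canonical bundle $K_\F$ on a smooth projective
surface $V$. A singularity is reduced with eigenvalue $\lambda$ if $\F$ has a
local generator $v$ whose linear part has eigenvalues $1$ and
$\lambda\notin\mathbb{Q}_{>0}$. We use three standard facts.
\begin{enumerate}
\item The foliation has $c_2(T_V\otimes K_\F)$ singularities, counted with
multiplicity \cite[Chapter 2]{Bru}.
\item If an irreducible curve $D$, with local equations $f$, is not
$\F$--invariant, then the indices
$\tg(\F,D,p)=\dim_\C\mathcal{O}_{V,p}/\langle f,v(f)\rangle$ add up to
$D\cdot(D+K_\F)$ \cite[Proposition 2.2]{Bru}.
\item If $E$ is an ample divisor, then $K_V+4E$ is very ample \cite{Rei}.
\end{enumerate}

\begin{theorem}
Suppose that $V$ is not birationally ruled and that $K_\F$ is ample. Let $p$
be a reduced singularity with eigenvalue $\lambda\neq-1$ that lies on no
$\F$--invariant algebraic curve. Then
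\[
|\aut(\F)|\leq c_2(T_V\otimes K_\F)\,(\tau^2-1),\qquad
\tau=(K_V+5K_\F)\cdot(K_V+4K_\F).
\]
\end{theorem}

\begin{proof}
The group $\aut(\F)$ acts naturally on the very ample line bundle
$L=K_V+4K_\F$, so it is a linear algebraic group. It is finite (see also
\cite{CF}): otherwise it would contain $\C$ or $\C^*$ as an algebraic
subgroup, and $V$ would be covered by rational curves, hence ruled. By (1), it
suffices to prove that the stabilizer $H$ of $p$ has order at most $\tau^2-1$.

Each element of $H$ conjugates the linear part $Dv_p$ to a multiple of itself.
The trace $1+\lambda$ is not zero, so the factor is $1$. Since
$\lambda\neq 1$, it follows that $H$ preserves each of the two eigenlines of
$Dv_p$. The $H$--equivariant surjections
\[
\HH^0(V,L)\longrightarrow L|_p,\qquad
\HH^0(V,L\otimes\mathfrak{m}_p)\longrightarrow T_p^*V\otimes L|_p
\]
split, because $H$ is finite. We obtain $H$--semi-invariant sections
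$s_0,s_1,s_2$ of $L$, with $s_0(p)\neq 0$, such that $x=s_1/s_0$ and
$y=s_2/s_0$ are coordinates centered at $p$ in which $\F$ is defined by a form
$\omega=A\,\di x+B\,\di y$ with linear part $x\,\di y-\lambda y\,\di x$. Every
$h\in H$ is written as $h(x,y)=(\alpha x,\beta y)$. The average of the forms
$(\alpha\beta)^{-1}h^*\omega$ is a multiple of $\omega$ with the same linear
part, so we may assume that $h^*\omega=\alpha\beta\,\omega$ for all $h\in H$.

Let $D$ be the component through $p$ of the divisor of $s_2$, and let $R$ be
the residual divisor, which does not contain $D$. The curve $D$ is not
$\F$--invariant, so $A(x,0)$ vanishes at the origin to a finite order
$k=\tg(\F,D,p)$. The linear part of $\omega$ shows that $k\geq 2$. By (2),
\[
k\leq D\cdot(D+K_\F)\leq D\cdot(L+K_\F)\leq L\cdot(L+K_\F)=\tau,
\]
since $D\cdot R\geq 0$ and $L+K_\F$ is ample. In the same way, $B(0,y)$
vanishes to an order $l$ with $2\leq l\leq\tau$. Comparing the coefficients of
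$x^k\di x$ and $y^l\di y$ in $h^*\omega=\alpha\beta\,\omega$, we find
$\beta=\alpha^k$ and $\alpha=\beta^l$. Thus $h$ is determined by $\alpha$, and
$\alpha^{kl-1}=1$. Therefore $|H|\leq kl-1\leq\tau^2-1$.
\end{proof}

\end{document}
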